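\documentclass[reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\uK}{\underline K}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pext}{Pext}

\begin{document}
\title[Uniqueness for maps into ultraproducts]{Uniqueness for nuclear maps into ultraproducts of arbitrary von Neumann algebras}
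\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a complete invariant, up to unitary equivalence, for unital nuclear $^*$-homomorphisms from a separable exact $C^*$-algebra into a norm ultraproduct of von Neumann algebras. We assume the universal coefficient theorem for the subquotients of the domain determined by the maps. The von Neumann algebras may be of any type and need not be factors, and the maps need not be full. The invariant consists of relative ranks on ideals and $K_0$ with finite coefficients on subquotients. In type II$_1$ it reduces to the Cuntz semigroup alone. In the infinite case the Cuntz semigroup and total $K$-theory do not suffice. This extends the theorem of Hua and White on full maps into ultraproducts of finite factors.
\end{abstract}
\maketitle

\section*{Introduction}

\subsection*{Uniqueness of approximate representations}
Voiculescu's theorem \cite{Voi}, in the form due to Hadwin \cite{Had}, says that rank determines a representation on a Hilbert space up to approximate unitary equivalence. Ding and Hadwin \cite{DH} asked what survives in other von Neumann algebras. The uniform version of their question allows approximately multiplicative maps and lets the von Neumann algebra vary. It asks when two $^*$-homomorphisms into a norm ultraproduct $\M_\omega=\prod_\omega\M_n$ are unitarily equivalent, where $\omega$ is a free ultrafilter on $\mathbb N$. Building on Schafhauser's work \cite{Sch}, Hua and White gave the following answer under the universal coefficient theorem (UCT).

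\begin{theorem*}[Hua--White \cite{HW}]
Suppose that $A$ is separable, unital, exact and satisfies the UCT, and that every $\M_n$ is a finite factor. Then unital, full, nuclear $^*$-homomorphisms $A\to\M_\omega$ are determined up to unitary equivalence by their trace and their action on $K_0$ and on all the groups $K_0(\,\cdot\,;\Z/m)$.
\end{theorem*}

We remove three hypotheses: that the $\M_n$ are finite, that they are factors, and that the maps are full. This requires a finer invariant. For unital $^*$-homomorphisms $\phi,\psi\colon A\to B$, consider the following conditions, in which $\sim$ is Cuntz equivalence and $\dagger$ denotes the forced unitisation.
\begin{enumerate}[(C1)]
\item For each ideal $I\lhd A$, the sets $\phi(I)$ and $\psi(I)$ generate the same ideal $B_I$ of $B$.
\item For each $I\lhd A$ and each $a\in M_k(I^\dagger)_+$, we have $\phi^\dagger(a)\oplus1_k\sim\psi^\dagger(a)\oplus1_k$ in $M_{2k}(B_I^\dagger)$.
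\item For all ideals $I'\subseteq I$ of $A$ and all $m\geq2$, the two induced maps $I/I'\to B_I/B_{I'}$ agree on $K_0(\,\cdot\,;\Z/m)$.
\end{enumerate}
Condition (C2) is modelled on Robert's augmented Cuntz semigroup \cite{Rob}. It compares ranks relative to the ideal $B_I$, and so it detects a finite difference between two infinite ranks.

\begin{mainthm}\label{thm:main}
Let $A$ be a separable, unital, exact $C^*$-algebra, let $(\M_n)_n$ be any sequence of von Neumann algebras, and let $\phi,\psi\colon A\to\M_\omega$ be unital nuclear $^*$-homomorphisms. Assume that
\begin{equation}\tag{U}\label{U}
\phi^{-1}(J)/\phi^{-1}(J')\text{ satisfies the UCT for all ideals }J'\subseteq J\text{ of }\M_\omega.
\end{equation}
Then $\phi$ and $\psi$ are unitarily equivalent if and only if {\rm(C1)}, {\rm(C2)} and {\rm(C3)} hold.
\end{mainthm}

For full maps, \eqref{U} says only that $A$ satisfies the UCT, and the Hua--White theorem is a special case (Remark \ref{rem:HW}). If $A$ is an inductive limit of type I algebras, then \eqref{U} holds for every map.

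In type II$_1$ the invariant reduces to rank. We write $\Cu(\phi)=\Cu(\psi)$ if $\phi(a)\sim\psi(a)$ for all positive matrices $a$ over $A$.

\begin{mainthm}\label{thm:II1}
In the setting of Theorem \ref{thm:main}, suppose that each $\M_n$ is of type II$_1$, with arbitrary centre. Then $\phi$ and $\psi$ are unitarily equivalent if and only if $\Cu(\phi)=\Cu(\psi)$.
\end{mainthm}

This yields a perturbation theorem which is uniform over all codomains, and which needs no lower bounds on traces.

\begin{maincor}\label{cor:local}
Let $A$ be separable, unital and nuclear, with all subquotients satisfying the UCT. Given a finite set $F\subseteq A$ and $\e>0$, there are a finite set $F'\subseteq A$, a number $\delta>0$, and finitely many positive matrices $a_i$ over $A$ and numbers $t_i>0$ with the following property. Suppose that $\M$ is a type II$_1$ von Neumann algebra, that $\phi,\psi\colon A\to\M$ are unital completely positive maps which are $\delta$-multiplicative on $F'$, and that
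\[
\chi_{(2t_i,\infty)}(\phi(a_i))\precsim\chi_{(t_i,\infty)}(\psi(a_i)),\qquad
\chi_{(2t_i,\infty)}(\psi(a_i))\precsim\chi_{(t_i,\infty)}(\phi(a_i))
\]
for all $i$. Then some unitary $u\in\M$ satisfies $\|u\phi(a)u^*-\psi(a)\|<\e$ for $a\in F$.
\end{maincor}

Rank and total $K$-theory are not enough when $\M_n=B(\ell^2)$; see Example \ref{ex:spin}. For infinite factors we prove the following uniform version of Voiculescu's theorem, which does not use the UCT.

\begin{mainthm}\label{thm:infinite}
Let $A$ be separable, unital and exact, and let the $\M_n$ be $\sigma$-finite factors. Let $\F\lhd\M_\omega$ be the ideal generated by sequences of finite projections. Two unital nuclear $^*$-homomorphisms $\phi,\psi\colon A\to\M_\omega$ are unitarily equivalent if and only if they have the same kernel, $\phi^{-1}(\F)=\psi^{-1}(\F)$, and their restrictions to this ideal are unitarily equivalent.
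\end{mainthm}

We do not know whether \eqref{U} can be dropped from Theorem \ref{thm:main}, and we do not determine the range of the invariant.

\subsection*{Earlier work}
Lin \cite{Lin} proved uniqueness for full approximate homomorphisms from AH-algebras. Without fullness, the Cuntz semigroup is known to classify maps from certain low-dimensional domains into algebras of stable rank one; see Ciuperca and Elliott \cite{CE}, Robert \cite{Rob}, and An, Elliott and Liu \cite{AEL}. Full maps into II$_\infty$ factors were treated by Li, Shen and Shi \cite{LSS}. The case of type III factors in Theorem \ref{thm:infinite} belongs to Kirchberg's classification theory; see \cite{GabeMem} and the appendix of \cite{HW}. The $KK$-uniqueness theorem behind \cite{HW} has since been proved in general by Szab\'o \cite{Sz}. We use only the stable uniqueness theorem of Dadarlat and Eilers.

\subsection*{Lifting along a chain of trace-kernel ideals}
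The ideals of an ultraproduct of factors form a chain, indexed by orders of growth of ranks. Each order of growth has its own trace-kernel ideal. A full map into a finite ultraproduct involves only the largest of them, but a general map involves infinitely many, possibly densely ordered. We carry out Schafhauser's strategy at all of them simultaneously.

Connes' $2\times2$ matrix trick turns the problem into the equivalence of two projections in a relative commutant. We show that they are equivalent modulo an ideal of \emph{small} elements, which leaves an index in the $K_0$-group of that ideal. We compute the index one subquotient at a time. We then remove the stabilisation by an absorption argument in the spirit of Matui and Sato's property (SI) \cite{MS}. The use of commutants to describe $KK$-classes is close to \cite{DWW}, and the passage through finite chains of ideals is close to \cite{DM}.

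\subsection*{Structure of the paper}
Section \ref{sec:prelim} collects preliminaries. Sections \ref{sec:small} and \ref{sec:K} treat the small ideal and its $K$-theory. Section \ref{sec:factors} proves uniqueness for factors, and Section \ref{sec:general} passes to arbitrary von Neumann algebras.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions and quoted results}
Ideals are closed and two-sided. Total $K$-theory is denoted by $\uK$. It commutes with direct limits and is unchanged on passing to a full hereditary subalgebra.

If $A$ is exact, then its quotients are exact and its representations on Hilbert space are nuclear. Moreover, a nuclear map vanishing on $I\lhd A$ induces a nuclear map on $A/I$ (see \cite[Corollary 3.8.8 and Chapter 9]{BO}).

We often use Kirchberg's \emph{$\e$-test} \cite[Lemma 3.1]{KR}. It concerns countably many conditions on a sequence, each saying that an $\omega$-limit of non-negative functions of the coordinates is zero. If every finite set of them can be met with arbitrarily small error, then all can be met exactly.

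The first quoted result is a consequence of Connes' theorem.

\begin{thm}[{\cite[Proposition 1.1]{Sch}}]\label{thm:Connes}
Two nuclear $^*$-homomorphisms into a finite factor which agree on the trace are approximately unitarily equivalent in the $2$-norm.
\end{thm}

A cone of completely positive maps $A\to B$ is \emph{operator convex} if, with each $\rho$, it contains all maps $a\mapsto\sum_{j,k}b_j^*\rho(a_j^*aa_k)b_k$. The next theorem is Gabe's extension of a result of Kirchberg and R\o rdam.

\begin{thm}[{\cite[Theorem 2.5]{Gabe}}]\label{thm:HB}
Let $A$ be exact, and let $\mathcal K$ be a point-norm closed operator convex cone of nuclear maps $A\to B$. A nuclear completely positive map $\rho$ belongs to $\mathcal K$ if, for each $a\in A_+$, the element $\rho(a)$ lies in the ideal generated by $\{\rho'(a):\rho'\in\mathcal K\}$.
\end{thm}

\begin{thm}[{\cite{DL}}]\label{thm:UMCT}
If $A$ is separable and satisfies the UCT, and $H$ is $\sigma$-unital, there is a natural exact sequence
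\[
0\to\Pext(K_*(A),K_{*+1}(H))\to KK(A,H)\to\operatorname{Hom}_\Lambda(\uK(A),\uK(H))\to0.
\]
\end{thm}

The last result is the nuclear stable uniqueness theorem \cite[Theorem 3.10]{DE1}. We combine it with Kasparov's absorption theorem for scalar representations (see \cite{DE2}), and with the equality $KK_{\mathrm{nuc}}=KK$ for UCT domains \cite{Sk}.

\begin{thm}\label{thm:DE}
Let $A$ be separable, unital and satisfy the UCT, and let $H$ be $\sigma$-unital. Let $(\alpha,\beta)$ be a Cuntz pair of weakly nuclear representations of $A$ on the Hilbert module $H^l$, with zero class in $KK(A,H)$. Let $\sigma$ be a faithful unital representation of infinite multiplicity on a separable Hilbert space $\HH_\sigma$. Then there are unitaries $u_j$ on $H^l\oplus(\HH_\sigma\otimes H)\oplus(\ell^2\otimes H)$, with $u_j-1$ compact, such that
\[
u_j\big(\alpha(a)\oplus(\sigma(a)\otimes1)\oplus0\big)u_j^*\to\beta(a)\oplus(\sigma(a)\otimes1)\oplus0,\qquad a\in A.
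\]
\end{thm}

\subsection{Pairs of projections}\label{sec:pairs}
Let $D$ be an ideal in a unital $C^*$-algebra $E$. Projections $P,Q\in E$ with $P-Q\in D$ define a class $[P,Q]\in K_0(D)$. It vanishes exactly when, for some $N$, there is $k\in M_{1+N}(D)$ such that
\begin{equation}\label{eq:triv}
w=(Q\oplus1_N)+k\quad\text{satisfies}\quad w^*w=P\oplus1_N,\quad ww^*=Q\oplus1_N.
\end{equation}
This follows from the split extension $\{(x,y)\in E\oplus E:x-y\in D\}$ of $E$ by $D$. We call $k$ a \emph{trivialisation}; it has norm at most $2$. If $E$ contains isometries $t_1,\dots,t_N$ with orthogonal ranges, conjugating by $1\oplus(t_1,\dots,t_N)$ reduces to $N=1$.

A $^*$-homomorphism $\mu\colon D\otimes_{\max}A\to E'$ and a class $[P,Q]\in K_0(D)$ induce a map $\uK(A)\to\uK(E')$. It is the map given by the Cuntz pair $(P\otimes\mathrm{id}_A,Q\otimes\mathrm{id}_A)$, followed by $\mu$. It depends only on the class, and it is natural in all the data.

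\subsection{Ranks and ideals}
Until the end of Section \ref{sec:factors}, the $\M_n$ are $\sigma$-finite factors. We may assume that they are all of type I, all of type II or all of type III, and that they are all finite or all infinite. Fix a separable infinite-dimensional Hilbert space $\HH$ and put
\[
\B=\prod\nolimits_\omega\M_n\mathbin{\bar\otimes}B(\HH).
\]
Then $B(\HH)\subseteq\B$, and $\M_\omega$ is the corner of $\B$ given by any rank one projection in $B(\HH)$. A \emph{spectral projection} of an element of $\B_+$ means one computed coordinatewise from a fixed positive representing sequence.

Let $G$ be the algebraic ultrapower of $\Z$, $\mathbb R$ or $0$, according to the type. Dimension functions on the factors give each projection $g\in\B$ a rank $\rk g\in G_+\cup\{\infty\}$, and ranks determine the comparison of projections. Write $r\ll s$ if $Nr\leq s$ for all $N\in\mathbb N$.

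Let $\F\lhd\B$ be the ideal generated by the projections of finite rank, meaning rank in $G$. It meets $\M_\omega$ in the ideal of Theorem \ref{thm:infinite}, and it contains every proper ideal of $\B$. For $r\in G_+$, let $L_r$ be the ideal generated by the projections of rank at most $r$. Let $J_r$ be the ideal generated by those of rank $\ll r$. A projection $g$ lies in $L_r$ exactly when $\rk g\leq Nr$ for some $N\in\mathbb N$, and in $J_r$ exactly when $\rk g\ll r$. Put $L_\infty=J_\infty=\F$.

For $0<r=(r_n)_n\in G$, the Ky Fan norms (see \cite{FK}) give a seminorm
\[
\|x\|_r=\lim_{n\to\omega}\frac1{r_n}\int_0^{r_n}\mu_t(x_n)\,dt,
\]
where $\mu_t$ is the generalised singular number. Put $\|x\|_0=\|x\|$. These seminorms satisfy $\|x\|_r\leq\|x\|$ and $\|axb\|_r\leq\|a\|\|x\|_r\|b\|$. Looking at spectral projections of $|x|$ shows that $J_r=\{x:\|x\|_r=0\}$. Thus, for finite $r$, \emph{membership of $J_r$ may be used as a condition in the $\e$-test}.

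For an ideal $J\subseteq\F$, let $G(J)\subseteq G$ be the convex subgroup generated by the ranks of the projections in $J$.

\begin{lem}\label{lem:Kideals}
Let $J'\subseteq J\subseteq\F$ be ideals of $\B$.
\begin{enumerate}[\rm(i)]
\item $K_0(J/J')=G(J)/G(J')$, and $K_1(J/J')$ vanishes with and without coefficients.
\item The map $\uK(J/J')\to\uK(\F/J')$ is injective.
\item $K_0(J/J')$ is divisible, unless the factors are of type I and $J'=0$.
\item If $r<s$ are finite and $X$ is a countable abelian group, then $\Pext(X,K_0(J_s/J_r))=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The ideal $J$ is the direct limit of its corners $g\B g$, which are ultraproducts of finite factors. Hence $K_1(J)=0$ and $K_0(J)=G(J)$. The six-term sequence gives the groups of $J/J'$. As $K_0(J/J')$ is totally ordered, it is torsion free. So $K_1(J/J';\Z/m)=0$ and $K_0(J/J';\Z/m)=K_0(J/J')\otimes\Z/m$. Convex subgroups are pure, which gives (ii).

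Part (iii) is clear in type II. In type I, a nonzero $G(J')$ contains $\Z$, and we can divide with remainder.

For (iv), it remains to treat type I with $J_r=0$. Splitting a pure extension of $X$ by $G(J_s)$ amounts to solving a countable system of linear equations in $G(J_s)$, each finite part of which is solvable. The group $G(J_s)$ is defined by the countably many inequalities $N|x|\leq s$, so the $\e$-test provides a solution.
\end{proof}

\section{Small elements in the relative commutant}\label{sec:small}

In this section and the next, $A$ is separable, unital and exact. The maps $\phi,\psi\colon A\to\M_\omega$ are unital, injective and nuclear, and $\phi^{-1}(J)=\psi^{-1}(J)$ for every ideal $J$. Put $I_r=\phi^{-1}(L_r)$, so that $I_0=0$ and $I_\infty=\phi^{-1}(\F)$.

\begin{lem}\label{lem:scales}
There is a countable set $R$ of finite nonzero ranks of projections in $\M_\omega$ with the following properties.
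\begin{enumerate}[\rm(i)]
\item If $r<s$ in $R$, then $r\ll s$. If $\rk1_{\M_\omega}$ is finite, it belongs to $R$.
\item If $a\in(I_\infty)_+$ and $0<\e<\|a\|$, then some $r\in R$ satisfies $(a-\e)_+\in I_r$ and $\phi(a)\notin J_r$.
\end{enumerate}
\end{lem}

\begin{proof}
Take the nonzero ranks of the projections $g=\chi_{(t,\infty)}(\phi(b))$, where $t>0$ is rational and $b$ runs through a countable dense subset of $(I_\infty)_+$. Given $a$ and $\e$, choose $b$ with $\|a-b\|<\e/4$ and $t\in(\e/4,\e/2)$. Then $\phi((a-\e)_+)\precsim g\precsim\phi(a)$, so $r=\rk g$ satisfies (ii). The ideals $L_r$ and $J_r$ depend only on the Archimedean class of $r$. Keeping one representative of each class, and including $\rk1_{\M_\omega}$ if it is finite, gives (i).
\end{proof}

For $r\in R\cup\{0,\infty\}$, choose a unital representation $\sigma_r$ of $A$ with kernel $I_r$ and of infinite multiplicity, on a separable Hilbert space $\HH_r$. Here $\HH_r=0$ if $I_r=A$. Identify $\HH$ with $(\mathbb C\oplus\mathbb C\oplus\bigoplus_r\HH_r)\otimes\ell^2$, and define a unital nuclear $^*$-homomorphism
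\[
\Pi=\Big(\phi\oplus\psi\oplus\bigoplus\nolimits_r1\otimes\sigma_r\Big)\otimes1_{\ell^2}\colon A\to\B.
\]
Let $\C=\B\cap\Pi(A)'$. It contains a unital copy of $B(\ell^2)$. Let $p,q\in\C$ be the orthogonal projections onto one copy of $\phi$ and one copy of $\psi$. We identify $\phi$ with $p\Pi$ and $\psi$ with $q\Pi$. Then $\phi$ and $\psi$ are unitarily equivalent exactly when $p$ and $q$ are Murray--von Neumann equivalent in $\C$.

Fix a unitary $W\colon\HH\to\ell^2$. For $\xi\in\HH_r$, define $V_\xi\in B(\HH)\subseteq\B$ by $V_\xi\eta=\xi\otimes W\eta$. Then
\begin{equation}\label{eq:V}
V_\xi^*V_{\xi'}=\langle\xi,\xi'\rangle1,\qquad\Pi(a)V_\xi=V_{\sigma_r(a)\xi}.
\end{equation}
For $S\subseteq R$, define an ideal of $\C$ by
\[
\C_S=\{x\in\C:x\Pi(I_r)\subseteq J_r\text{ for all }r\in S\}.
\]
We call the elements of $\C_R$ \emph{small}. A \emph{local unit} for a set $X$ is a positive contraction $e$ with $ex=xe=x$ for all $x\in X$.

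\begin{lem}\label{lem:units}
\begin{enumerate}[\rm(i)]
\item For finite $r$, every separable subset of $J_r$ has a local unit in $J_r$ which commutes with a prescribed separable subset of $\B$.
\item Let $Z=\{x\in\B:x\Pi(I_r)+\Pi(I_r)x\subseteq J_r\text{ for all }r\in R\}$. Every separable subset of $Z$ has a local unit in $\C_R$ which commutes with a prescribed separable subset of $\C$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), apply the $\e$-test to a quasicentral approximate unit of $J_r$. For (ii), note that $Z$ is a $C^*$-algebra which is invariant under multiplication by $\Pi(A)$ and by $\C$. So it has an approximate unit which is quasicentral for both, and the same argument applies.
\end{proof}

Call $z\in\C_+$ \emph{large} if, for all $a\in A$ and $r\in R\cup\{\infty\}$, the condition $z\Pi(a)\in J_r$ implies $\phi(a)\in J_r$. Both $p$ and $q$ are large.

\begin{lem}\label{lem:absorb}
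Let $z$ be large, and let $d\in\C$ satisfy $dz=0$. For each $e\in(\C_R)_+$ there is $s\in\C$ with $s^*s=e$ and $ds=0$.
\end{lem}

\begin{proof}
Call a map $A\to\B$ \emph{elementary} if it has the form
\[
a\mapsto\sum_{j,k}f(a_j^*aa_k)y_j^*y_k,
\]
where, for some $r\in R\cup\{\infty\}$, the functional $f$ is a pure state vanishing on $\phi^{-1}(J_r)$, and all $y_j$ lie in $J_r$ if $r<\infty$. The closure $\mathcal K$ of the finite sums of elementary maps is an operator convex cone of nuclear maps.

We claim that the nuclear map $\rho=e\Pi(\cdot)$ lies in $\mathcal K$. Let $a\in A_+$, and let $E$ be the ideal generated by $\{\rho'(a):\rho'\in\mathcal K\}$. If $a\notin I_\infty$, some pure state vanishes on $I_\infty$ but not at $a$, so $E=\B$. If $a\in I_\infty$ and $0<\e<\|a\|$, take $r$ from Lemma \ref{lem:scales}(ii). Some pure state vanishes on $\phi^{-1}(J_r)$ but not at $a$, so $J_r\subseteq E$. As $e$ is small, $\rho((a-\e)_+)\in J_r\subseteq E$. In both cases $\rho(a)\in E$, and Theorem \ref{thm:HB} proves the claim.

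Now take a finite sum $\rho'$ of elementary maps, with data $(f_i,r_i,a_{ij},y_{ij})$, and a finite set $F\subseteq A$ containing $1$. We will approximate $\rho'$ on $F$ by $s^*\Pi(\cdot)s$, where $s\in\B$ and $ds=0$.

Equivalent pure states are unitarily conjugate. So, after changing the $a_{ij}$, we may assume that any two $f_i$ are equal or inequivalent. After perturbing the $y_{ij}$, there are projections $c_i$ with $c_iy_{ij}=y_{ij}$, and with $c_i\in J_{r_i}$ if $r_i<\infty$. Let $X$ be the finite set of all $a_{ij}^*aa_{i'k}$ with $a\in F$.

Fix one of the states $f$, and let $r$ be the largest $r_i$ with $f_i=f$. Given a finite set $Y\subseteq A$ and $\eta>0$, excision \cite[Theorem 1.4.10]{BO} gives a positive contraction $b$ with $f(b)=1$ and $\|b(y-f(y))b\|<\eta$ for $y\in Y$. Put $b'=(b-1+\eta)_+$. Then $f(b')>0$, so $\phi(b')\notin J_r$, and largeness gives $z\Pi(b')\notin J_r$. Hence some spectral projection $g_f=\chi_{(t,\infty)}(z\Pi(b'))$, with $t>0$, lies outside $J_r$. It satisfies $dg_f=0$ and $\|\Pi(b)g_f-g_f\|\leq\eta$. Therefore
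\begin{equation}\label{eq:excise}
g_f\Pi(y)g_f\approx f(y)g_f,\qquad y\in Y,
\end{equation}
with an error which tends to zero with $\eta$.

By Kadison's transitivity theorem for inequivalent representations, there are self-adjoint $h_f\in A$ with $f((1-h_f)^2)=0$ and $f'(x^*h_f^2x)=0$, for all $x\in X$ and all the other states $f'$. Let $Y$ contain $X$ and all the elements $(1-h_f)^2$ and $x^*h_f^2x$. Then \eqref{eq:excise} also gives
\[
g_f\Pi(x)g_{f'}\approx g_f\Pi(h_fx)g_{f'}\approx0,\qquad x\in X,\ f\neq f'.
\]

Since $g_f\notin J_r$, it dominates the direct sum of those $c_i$ with $f_i=f$. Choose partial isometries $t_i$ with $t_i^*t_i=c_i$ and $t_it_i^*\leq g_{f_i}$, with orthogonal ranges when the states coincide. Then $t_i^*\Pi(x)t_{i'}\approx\delta_{ii'}f_i(x)c_i$ for $x\in X$. So $s=\sum_{i,j}\Pi(a_{ij})t_iy_{ij}$ satisfies $ds=0$, and $s^*\Pi(\cdot)s$ approximates $\rho'$ on $F$ as closely as we wish.

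The $\e$-test now gives $s\in\B$ with $ds=0$ and $s^*\Pi(a)s=e\Pi(a)$ for all $a\in A$. Expanding $(\Pi(a)s-s\Pi(a))^*(\Pi(a)s-s\Pi(a))$ gives zero, so $s\in\C$.
\end{proof}

Call a contraction $v\in q\C p$ \emph{Fredholm} if $p-v^*v$ and $q-vv^*$ are small. Then $v+(p-v^*v)^{1/2}$ is a partial isometry in $\C$ with source $p$. Its range projection $p_v$ satisfies $p_v-q\in\C_R$. Define the \emph{index} of $v$ to be $[p_v,q]\in K_0(\C_R)$. A linear homotopy shows that it depends only on $v$ modulo $\C_R$.

\begin{prop}\label{prop:cancel}
If there is a Fredholm contraction of index zero, then $\phi$ and $\psi$ are unitarily equivalent.
\end{prop}

\begin{proof}
\emph{Step 1: we make $v$ isometric on a large element.}
For $r\in R$ choose a projection $g_r$ of rank $r$, and put $g_\infty=1$. For $r\in R\cup\{\infty\}$ and $\xi\in\HH_r$, the element $V_\xi g_rV_\xi^*$ lies in $Z$. Indeed, it is annihilated by $\Pi(I_{r'})$ when $r'\leq r$, and it lies in $J_{r'}$ when $r<r'\in R$. Let $e_0\in\C_R$ be a local unit for all these elements.

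Lemma \ref{lem:absorb} gives $s_p\in p\C$ and $s_q\in q\C$ with $s_p^*s_p=s_q^*s_q=e_0$. Put $v_0=s_qs_p^*\in q\C_Rp$. Let $e_1\in\C_R$ be a local unit for $v_0$ which commutes with $p$, $q$ and the given Fredholm contraction $v$. Put
\[
v_1=(1-e_1)v+v_0.
\]
The two summands have orthogonal sources and orthogonal ranges. So $v_1\in q\C p$ is a contraction, and it equals $v$ modulo $\C_R$. The elements $\zeta=s_pV_\xi g_r$ satisfy $v_0^*v_0\zeta=\zeta$, and hence $v_1^*v_1\zeta=\zeta$.

Let $z=(2v_1^*v_1-1)_+$, so that $z\zeta=\zeta$ and $p-z\in\C_R$. We check that $z$ is large. Suppose that $z\Pi(a)\in J_r$. Then $\Pi(a)\zeta=z\Pi(a)\zeta\in J_r$ for every $\xi\in\HH_r$, and so
\[
\|\sigma_r(a)\xi\|^2g_r=\zeta^*\Pi(a^*a)\zeta\in J_r.
\]
As $g_r\notin J_r$, we get $a\in I_r$. If $r=\infty$, this says that $\phi(a)\in J_\infty$. If $r\in R$, then $\phi(a)=z\Pi(a)+(p-z)\Pi(a)\in J_r$.

Replace $v$ by $v_1f(v_1^*v_1)$, where $f(t)=\min(\sqrt2,t^{-1/2})$. This changes $v$ only by a small element, and now $(1-v^*v)z=0$. Given $e\in(\C_R)_+$, Lemma \ref{lem:absorb} provides $s'\in\C$ with $s'^*s'=e$ and $v^*vs'=s'$. Then $s=vs'$ satisfies
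\begin{equation}\label{eq:room}
s^*s=e,\qquad qs=p_vs=s.
\end{equation}

\emph{Step 2: we localise a trivialisation.}
Put $\delta=p_v-q$, and note that $|\delta|$ commutes with $q$. Let $H$ be the closure of $(|\delta|\oplus1)M_2(\C_R)(|\delta|\oplus1)$. It is a full hereditary subalgebra of $M_2(\C_R)$, it contains $\delta\oplus0$, and it is multiplied by $q\oplus1$. So $[p_v\oplus1,q\oplus1]=0$ in $K_0(H)$.

Take a trivialisation over $H$, and compress all coordinates except the first into one, using isometries in $\C$. This gives a trivialisation $k\in M_2(\C_R)$ of $(p_v,q)$. The entries of its first row lie in $\overline{\delta\C}$, and those of its first column lie in $\overline{\C\delta}$.

\emph{Step 3: we remove the stabilisation.}
Let $e\in\C_R$ be a local unit for the entries of $k$, take $s$ as in \eqref{eq:room}, and let $T$ be the row $(1,s)$. Since $\delta s=0$, we have
\[
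k^*T^*Tk=k^*k,\qquad kT^*Tk^*=kk^*,\qquad qT=T(q\oplus1).
\]
Put $w=q+TkT^*\in\C$. By \eqref{eq:triv},
\[
w^*w=q+T\big((q\oplus1)k+k^*(q\oplus1)+k^*k\big)T^*=q+T(\delta\oplus0)T^*=p_v.
\]
In the same way $ww^*=q$. Thus $p$, $p_v$ and $q$ are equivalent in $\C$.
\end{proof}

\section{$K$-theory of the small ideal}\label{sec:K}

In this section the $\M_n$ are finite. Then $R$ has largest element $r_\top=\rk p$, and $I_{r_\top}=A$. We assume that $A_r=A/I_r$ satisfies the UCT for all $r\in R\cup\{0\}$. Note that $A_r\neq0$ for $r<r_\top$.

\begin{lem}\label{lem:Paschke}
Let $r<s$ be in $R\cup\{0\}$. Working in $\B/J_r$, put
\[
H=\{x\in J_s/J_r:x\Pi(I_r)=\Pi(I_r)x=0\},\qquad D=H\cap\Pi(A)'.
\]
Suppose that $\kappa\in K_0(D)$ induces the zero map $\uK(A_r)\to\uK(J_s/J_r)$ through the multiplication map $D\otimes_{\max}A_r\to H$. Then $\kappa=0$.
\end{lem}

\begin{proof}
The algebra $H$ is hereditary in $J_s/J_r$. It is full, because it contains $V_\xi(J_s/J_r)V_\xi^*$ for a unit vector $\xi\in\HH_r$. Hence $\uK(H)=\uK(J_s/J_r)$. Every countable subset of $H$ lies in a $\sigma$-unital hereditary subalgebra $H_0\subseteq H$ which is multiplied by $\Pi(A)$. The algebra $A_r$ acts by multipliers on each such $H_0$.

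Write $\kappa=[P,Q]$, where $Q\in M_l(\mathbb C)$ and $P\in Q+M_l(D)$. Choose $H_0$ to contain the entries of $P-Q$. Then $(P\Pi,Q\Pi)$ is a Cuntz pair of representations of $A_r$ on $H_0^l$. They are weakly nuclear, because $\Pi$ is nuclear, $H_0$ is hereditary and $A$ is exact.

The class of this pair in $KK(A_r,H_0)$ is natural under enlargement of $H_0$. Since $\uK(A_r)$ is countable, we can enlarge $H_0$ so that the class acts as zero on total $K$-theory. By Theorem \ref{thm:UMCT}, it is then given by pure extensions of $K_*(A_r)$ by $K_{*+1}(H_0)$. These split after passing to $K_{*+1}(H)$, by Lemma \ref{lem:Kideals}(i) and (iv). A splitting involves only countably many elements and relations. So after one more enlargement the class is zero.

Apply Theorem \ref{thm:DE} with $\sigma=\sigma_r$. Put $\mathcal E=H_0^l\oplus(\HH_r\otimes H_0)$, and let
\[
w_j=(Q\oplus1\oplus0)u_j(P\oplus1\oplus0)\in\mathcal L(\mathcal E).
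\]
Then $w_j=(Q\oplus1)+k_j$ with $k_j$ compact and $\|k_j\|\leq2$. The $w_j$ asymptotically commute with $\Pi\oplus(\sigma_r\otimes1)$, and they satisfy $w_j^*w_j\to P\oplus1$ and $w_jw_j^*\to Q\oplus1$.

By \eqref{eq:V}, the map
\[
\mathcal E\to(\B/J_r)^{l+1},\qquad(b,\xi\otimes b')\mapsto(b,V_\xi b'),
\]
preserves inner products and intertwines the actions of $A$ and of $Q\oplus1$. It therefore induces a $^*$-homomorphism from the compact operators on $\mathcal E$ to $M_{l+1}(H)$. This homomorphism respects both actions and is the identity on $M_l(H_0)$. So the images of the $k_j$ asymptotically commute with $\Pi(A)$ and asymptotically satisfy \eqref{eq:triv}.

Lift these images to bounded elements of $M_{l+1}(J_s)$. Apply the $\e$-test, using $\|\cdot\|_r$ for the relations and for annihilation of $\Pi(I_r)$, and $\|\cdot\|_s$ for membership of $J_s$. The result is a trivialisation in $M_{l+1}(D)$.
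\end{proof}

Let $S\subseteq R$ contain $r_\top$, so that $\C_S\subseteq J_{r_\top}$. For $r\in S\cup\{0\}$, multiplication gives a $^*$-homomorphism $\C_S\otimes_{\max}A_r\to\F/J_r$. Each $\kappa\in K_0(\C_S)$ therefore induces a map
\[
\kappa^{(r)}\colon\uK(A_r)\to\uK(\F/J_r).
\]

\begin{prop}\label{prop:K}
Let $P,Q\in\C$ be projections with $P-Q$ small, and let $\kappa=[P,Q]\in K_0(\C_R)$. If $\kappa^{(r)}=0$ for all $r\in R\cup\{0\}$, then $\kappa=0$.
\end{prop}

\begin{proof}
First let $S=\{r_1<\dots<r_m=r_\top\}$ be finite, and put $r_0=0$. Filter $\C_S$ by the ideals $\C^j=\C_S\cap J_{r_j}$, so that $\C^0=0$ and $\C^m=\C_S$.

We claim that $\C^j/\C^{j-1}$ is the algebra $D$ of Lemma \ref{lem:Paschke} for $r=r_{j-1}$ and $s=r_j$. Only surjectivity needs proof. Lift an element of $D$ to $x\in J_s$. By Lemma \ref{lem:units}(i), there is a local unit $e\in J_r\cap\C$ for $[x,\Pi(A)]\cup x\Pi(I_r)$. Then $(1-e)x$ is another lift. It lies in $\C\cap J_s$ and annihilates $\Pi(I_r)$, so it belongs to $\C^j$.

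Suppose that the image of $\kappa$ in $K_0(\C_S)$ comes from $\kappa_j\in K_0(\C^j)$, where $j\geq1$. The image of $\kappa_j$ in $K_0(D)$ induces a map $\uK(A_r)\to\uK(J_s/J_r)$. Its composition with the injection into $\uK(\F/J_r)$ is $\kappa^{(r)}=0$. By Lemma \ref{lem:Paschke}, the image of $\kappa_j$ in $K_0(D)$ vanishes. So $\kappa_j$ comes from $K_0(\C^{j-1})$. By downward induction, $[P,Q]=0$ in $K_0(\C_S)$.

Thus $(P,Q)$ has a trivialisation in $M_2(\C_S)$, of norm at most $2$, for every finite $S$. The $\e$-test gives one in $M_2(\C_R)$.
\end{proof}

\section{Uniqueness for ultraproducts of factors}\label{sec:factors}

\subsection{Finite factors}

\begin{thm}\label{thm:finite}
Let $A$ be separable, unital and exact, and let the $\M_n$ be finite factors. Let $\phi,\psi\colon A\to\M_\omega$ be unital, injective, nuclear $^*$-homomorphisms such that $A/\phi^{-1}(J)$ satisfies the UCT for every ideal $J$. Suppose that $\Cu(\phi)=\Cu(\psi)$. In type I, suppose also that $\phi$ and $\psi$ agree on $K_0(\,\cdot\,;\Z/m)$ for all $m\geq2$. Then $\phi$ and $\psi$ are unitarily equivalent.
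\end{thm}

Under these hypotheses the standing assumptions of Sections \ref{sec:small} and \ref{sec:K} hold. The theorem follows from Propositions \ref{prop:cancel} and \ref{prop:K} and the next two lemmas.

\begin{lem}
There is a Fredholm contraction $v\in q\C p$.
\end{lem}

\begin{proof}
Fix $r\in R$ and a strictly positive element $b\in I_r$. The hereditary subalgebras $A^{(j)}$ generated by $(b-1/j)_+$ have dense union in $I_r$. For each $j$, the sets $\phi(A^{(j)})$ and $\psi(A^{(j)})$ lie in a common nonzero corner $g\M_\omega g$, with $\rk g\leq Nr$ for some $N\in\mathbb N$.

The tracial ultraproduct of the $g_n\M_ng_n$ is a finite factor, and its unitaries lift to $g\M_\omega g$. The two maps from $A^{(j)}$ into it agree on the trace, because $\Cu(\phi)=\Cu(\psi)$. Also $\|x\|_r\leq N\|x\|_2$ on this corner. By Theorem \ref{thm:Connes}, the restrictions of $\phi$ and $\psi$ to $I_r$ are therefore approximately unitarily equivalent for $\|\cdot\|_r$.

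Consider the contractions $u\phi(h)$, where $h$ is taken from a quasicentral approximate unit of $I_r$ and the unitary $u$ is chosen after $h$. Regard them as elements of $q\B p$. The $\e$-test gives a contraction $u_r\in q\B p$ such that $[u_r,\Pi(A)]\subseteq J_r$ and such that $v=u_r$ satisfies
\begin{equation}\label{eq:Fred}
(p-v^*v)\Pi(I_r)\subseteq J_r,\qquad(q-vv^*)\Pi(I_r)\subseteq J_r.
\end{equation}

Now let $S\subseteq R$ be finite, with largest element $r$. Suppose inductively that a contraction $v'\in q\C p$ satisfies \eqref{eq:Fred} at the other elements of $S$; initially take $v'=0$. By Lemma \ref{lem:units}(i), choose a local unit $e\in J_r$ for
\[
[u_r,\Pi(A)]\cup(p+q)\Pi(\phi^{-1}(J_r))
\]
which commutes with $\Pi(A)$, $p$, $q$, $u_r$ and $v'$. Then $v=ev'+(1-e)u_r$ is a contraction in $q\C p$, and it equals $u_r$ modulo $J_r$.

If $r'\in S$ and $r'<r$, then $I_{r'}\subseteq\phi^{-1}(J_r)$. Hence $v\Pi(a)=v'\Pi(a)$ and $v^*\Pi(a)=v'^*\Pi(a)$ for $a\in I_{r'}$. So $v$ satisfies \eqref{eq:Fred} throughout $S$. A final application of the $\e$-test handles all of $R$.
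\end{proof}

\begin{lem}
The index $\kappa$ of a Fredholm contraction $v$ satisfies $\kappa^{(r)}=0$ for all $r\in R\cup\{0\}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:Kideals}(i), only $K_0$ and $K_0(\,\cdot\,;\Z/m)$ need attention.

Take a projection over $A_r$, and lift it to a positive contraction $h$ over $A$. We suppress matrix amplifications. Since $h-h^2\in I_r$, the formula $\Lambda(d)=d\Pi(h)$ defines a $^*$-homomorphism $\C_R\to\F/J_r$. The value of $\kappa^{(r)}$ on our projection is $\gamma=K_0(\Lambda)(\kappa)$.

Put $x=p_v\Pi(h)$ and $y=q\Pi(h)$. As $p_v$ is equivalent to $p$ in $\C$ and $\Cu(\phi)=\Cu(\psi)$, we have $f(x)\sim f(y)$ for all continuous $f\geq0$ with $f(0)=0$.

Fix $N$ and points $1/3=t_0<\dots<t_{N+1}=2/3$. Let $f_i\colon[0,1]\to[0,1]$ be continuous, equal to $0$ on $[0,t_i]$ and to $1$ on $[t_{i+1},1]$. Let $g_i=\chi_{(t_i,1]}(y)\leq q$. Each term of the list
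\begin{equation}\label{eq:list}
f_0(y),\ g_1,\ f_1(y),\ g_2,\ \dots,\ g_N,\ f_N(y)
\end{equation}
acts as a unit on the next.

Now work in $\F/J_r$. Since $f_i(h)-h\in I_r$, we have $\Lambda(d)=d\Pi(f_i(h))$ for every $i$. It follows that each term $w$ of \eqref{eq:list} satisfies
\[
w\Lambda(d)=\Lambda(qd),\qquad\Lambda(d)w=\Lambda(dq).
\]
Put $\delta=p_v-q$ and $c=\Lambda(\delta)$. From $q\delta+\delta q+\delta^2=\delta$ we get $(w+c)(w'+c)=ww'+c$ for any two terms $w,w'$. Hence $g_i'=g_i+c$ is a projection. Also $f_i(y)+c=f_i(x)$, so each term of the list $f_0(x),g_1',f_1(x),\dots,g_N',f_N(x)$ acts as a unit on the next.

The map $\Lambda$ extends to a $^*$-homomorphism on $\C_R+\mathbb Cq$ which sends $q$ to $g_i$. Therefore $\gamma=[g_i']-[g_i]$ for every $i$. On the other hand,
\[
g_{i+1}'\precsim f_i(x)\sim f_i(y)\precsim g_i,\qquad g_{i+1}\precsim f_i(y)\sim f_i(x)\precsim g_i'.
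\]
Thus $|\gamma|\leq[g_i]-[g_{i+1}]$ in the totally ordered group $G/G(J_r)$. Summing over $i$ gives
\[
(N-1)|\gamma|\leq[\chi_{[1/3,2/3]}(y)].
\]
The last projection is dominated by a multiple of $y-y^2\in L_r$. So its rank is at most $Mr$, for some $M\in\mathbb N$ independent of $N$. As $N$ is arbitrary, $\gamma=0$.

By Lemma \ref{lem:Kideals}(iii), the groups $K_0(\F/J_r;\Z/m)$ vanish unless the factors are of type I and $J_r=0$. In that case $r$ is an ordinary integer, so $L_r$ is an algebra of compact operators. Then $I_r$ is AF and $K_1(I_r;\Z/m)=0$. Hence $K_0(A;\Z/m)\to K_0(A_r;\Z/m)$ is surjective. Its composition with $\kappa^{(r)}$ is $K_0(\phi;\Z/m)-K_0(\psi;\Z/m)=0$.
\end{proof}

\begin{rem}\label{rem:HW}
Suppose that the $\M_n$ are finite factors, and that $\phi,\psi$ are full and agree on the trace $\tau$ and on $K_0$. Let $a$ be a positive matrix over $A$, and let $\e>0$. If the spectrum of $a$ misses $(0,\e)$, then $a$ is Cuntz equivalent to a projection, whose two images have the same rank. Otherwise fullness gives $d_\tau(\phi((a-\e)_+))<d_\tau(\psi(a))$, where $d_\tau$ is the dimension function of $\tau$. Either way $\phi((a-\e)_+)\precsim\psi(a)$. By symmetry $\Cu(\phi)=\Cu(\psi)$, so Theorem \ref{thm:finite} contains the Hua--White theorem.
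\end{rem}

\subsection{Infinite factors}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
Necessity is clear. For sufficiency, pass to the quotient of $A$ by the common kernel. All proper ideals of $\B$ lie in $\F$, so the standing assumptions of Section \ref{sec:small} hold.

Let $u$ be a unitary conjugating $\phi$ to $\psi$ on $I_\infty$. Apply the $\e$-test to $u\phi(h)$, with $h$ in a quasicentral approximate unit of $I_\infty$. This gives a contraction $v\in q\C p$ such that $p-v^*v$ and $q-vv^*$ lie in the ideal
\[
\C^\infty=\{x\in\C:x\Pi(I_\infty)=0\}\subseteq\C_R.
\]
So $v$ is Fredholm, and its index comes from $K_0(\C^\infty)$. We show that this group is zero.

Choose isometries $t_j\in B(\ell^2)\subseteq\C$ with $\sum_{j\geq1}t_jt_j^*=1$. Define an endomorphism of $\B$ by
\[
\Delta((x_n)_n)=\Big(\sum\nolimits_jt_jx_nt_j^*\Big)_n,
\]
where the sums converge strongly in each coordinate. Then $\Delta\circ\Pi=\Pi$, so $\Delta$ preserves $\C^\infty$. The isometry $t=\sum_jt_{j+1}t_j^*\in\C$ satisfies $\Delta(x)=t_1xt_1^*+t\Delta(x)t^*$. Thus $\Delta_*=\mathrm{id}+\Delta_*$ on $K_0(\C^\infty)$, and the group vanishes. Proposition \ref{prop:cancel} finishes the proof.
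\end{proof}

\begin{prop}\label{prop:factors}
The conditions of Theorem \ref{thm:main} are sufficient when the $\M_n$ are $\sigma$-finite factors.
\end{prop}

\begin{proof}
By (C1), we have $\phi^{-1}(J)=\psi^{-1}(J)$ for all ideals $J$. After passing to a quotient, both maps are injective. We will use that projections cancel from Cuntz equivalences over an ultraproduct of finite factors, as one sees by comparing ranks of spectral projections.

If the $\M_n$ are finite, then (C2) for the ideal $A$ gives $\Cu(\phi)=\Cu(\psi)$. Together with (C3), this allows us to apply Theorem \ref{thm:finite}.

Suppose that the $\M_n$ are infinite, and put $I=\phi^{-1}(\F)$. By Theorem \ref{thm:infinite}, it suffices to conjugate the restrictions to $I$, and we may assume that $I\neq0$.

By the $\e$-test, every separable subset of $\F\cap\M_\omega$ lies in a corner $g\M_\omega g$ with $g$ of finite rank. Choose this corner to contain $\phi(I)$ and $\psi(I)$. Choose it also to contain the non-scalar parts of elements witnessing (C2), for a countable dense set of positive matrices over $I^\dagger$ which is closed under $a\mapsto(a-t)_+$ for rational $t>0$. Then enlarge $g$ by a nonzero orthogonal projection of finite rank.

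The restrictions to $I$ now extend to unital, injective, nuclear maps $\phi_g,\psi_g\colon I^\dagger\to g\M_\omega g$. Condition (C2) and cancellation give $\Cu(\phi_g)=\Cu(\psi_g)$. Condition (C3) and Lemma \ref{lem:Kideals}(ii) give agreement on $K_0(\,\cdot\,;\Z/m)$. The relevant quotients of $I^\dagger$ are the algebras $I/\phi^{-1}(J)$ with $J\subseteq\F$, or their unitisations, and these satisfy the UCT by \eqref{U}. Theorem \ref{thm:finite} provides a unitary $u\in g\M_\omega g$ conjugating $\phi_g$ to $\psi_g$. Then $u+1-g$ conjugates $\phi|_I$ to $\psi|_I$.
\end{proof}

\section{Uniqueness theorems}\label{sec:general}

The $\M_n$ are now arbitrary von Neumann algebras. We reduce to factors by disintegration. Note that nuclearity, (C1)--(C3), \eqref{U} and the equality $\Cu(\phi)=\Cu(\psi)$ are all preserved when both maps are followed by a unital $^*$-homomorphism.

\begin{lem}\label{lem:sep}
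Let $A$ be separable, and let $\phi,\psi\colon A\to B$ be unital nuclear $^*$-homomorphisms satisfying \eqref{U} for the ideals of $B$. Assume either {\rm(C1)--(C3)} or $\Cu(\phi)=\Cu(\psi)$. Then the same hypotheses hold for the corestrictions to some separable unital subalgebra $B^0\subseteq B$.
\end{lem}

\begin{proof}
Let $\mathcal I$ be the countable family of ideals generated by finitely many elements $(b-t)_+$, where $t>0$ is rational and $b$ lies in a fixed countable dense subset of $A_+$. Every ideal of $A$ is the closure of the union of an increasing sequence from $\mathcal I$.

Countably many elements of $B$ suffice to witness each of the following:
\begin{itemize}
\item nuclearity of both maps;
\item condition (C1) and the inclusion $\phi(\phi^{-1}(B_I))\subseteq B_I$, for $I\in\mathcal I$;
\item condition (C2) for $I\in\mathcal I$, or the equality on $\Cu$, on countable dense sets closed under rational cut-downs;
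\item condition (C3) for pairs from $\mathcal I$, by continuity of $K$-theory and countability of the groups $K_0(I/I';\Z/m)$.
\end{itemize}
Let $B^0$ be generated by the relevant elements, $\phi(A)$ and $\psi(A)$.

Conditions (C1) and (C3) pass from $\mathcal I$ to all ideals by taking direct limits. The Cuntz equivalences pass to all the required elements, because $\|a-b\|<\e$ implies $(a-\e)_+\precsim b$. Finally, $\phi^{-1}(B^0_I)=\phi^{-1}(B_I)$ for $I\in\mathcal I$, and hence for all $I$. If $I=\phi^{-1}(J)$ with $J\lhd B^0$, this gives $I=\phi^{-1}(B_I)$. So \eqref{U} holds for the corestriction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $\psi=\mathrm{Ad}\,u\circ\phi$. Then (C1) is clear. Condition (C3) holds because conjugation by a unitary multiplier acts trivially on $K$-theory. For (C2), let $(h_j)_j$ be an approximate unit of $I$, and put $v_j=u\phi(h_j)\in B_I$. The unitaries
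\[
\begin{pmatrix}v_j&-(1-v_jv_j^*)^{1/2}\\(1-v_j^*v_j)^{1/2}&v_j^*\end{pmatrix}\in M_2(B_I^\dagger)
\]
asymptotically conjugate $\phi|_I\oplus0$ to $\psi|_I\oplus0$. Hence $\phi^\dagger(a)\oplus a_0\sim\psi^\dagger(a)\oplus a_0$, where $a_0\in M_k(\mathbb C)_+$ is the scalar part of $a$. Adding the projection onto the kernel of $a_0$ gives (C2).

Conversely, assume (C1)--(C3), and take $B^0$ from Lemma \ref{lem:sep}. Choose separable unital subalgebras $B_n\subseteq\M_n$ with $B^0\subseteq\prod_\omega B_n$. Fix a finite set $F\subseteq A$, and representatives $\phi(a)_n,\psi(a)_n\in B_n$ for $a\in F$. For a unital factor representation $\pi$ of $B_n$ on a separable Hilbert space, put
\[
d_n(\pi)=\inf_u\max_{a\in F}\|u\pi(\phi(a)_n)u^*-\pi(\psi(a)_n)\|,
\]
where $u$ runs over the unitaries of $\pi(B_n)''$.

Let $d_n=\sup_\pi d_n(\pi)$, and choose $\pi_n$ with $d_n(\pi_n)>d_n-1/n$. Follow $\phi$ and $\psi$ by the induced map $B^0\to\prod_\omega\pi_n(B_n)''$. The resulting maps are unitarily equivalent by Proposition \ref{prop:factors}. Therefore $\lim_\omega d_n=0$.

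The von Neumann algebra generated by $B_n$ in $\M_n$ is a direct product of von Neumann algebras with separable predual. The central decomposition expresses each of these as a direct integral of factors of the form $\pi(B_n)''$. In each fibre there is a unitary with error at most $d_n+1/n$ on $F$. The conditions of being unitary, of lying in the fibre and of having this error are Borel. Measurable selection \cite[Section 14.3]{KaR} therefore gives a unitary $u_n\in\M_n$ with
\[
\max_{a\in F}\|u_n\phi(a)_nu_n^*-\psi(a)_n\|\leq d_n+1/n.
\]
Thus $(u_n)_n$ conjugates $\phi$ to $\psi$ on $F$. The $\e$-test gives a unitary which works on all of $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:II1}]
Necessity is clear. For sufficiency, repeat the last argument using the second case of Lemma \ref{lem:sep}. Choose each $B_n$ to contain a unital copy of the CAR algebra. As $\M_n$ is finite, almost all fibres are finite, so we need only consider finite factor representations $\pi$. These are of type II$_1$ by the choice of $B_n$. After passing to the quotient of $A$ by the common kernel, Theorem \ref{thm:finite} takes the place of Proposition \ref{prop:factors}.
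\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:local}]
Suppose that the statement fails for some $F$ and $\e$. Let $F'$ increase through a countable dense subset of $A$, and let $\delta\to0$. Let the pairs $(a_i,t_i)$ exhaust all pairs with $t$ a positive rational and $a$ in a countable dense set of positive matrices over $A$.

The counterexamples induce unital $^*$-homomorphisms $\phi,\psi$ into an ultraproduct of type II$_1$ algebras, and these are not unitarily equivalent. For all the chosen pairs they satisfy $\phi((a-2t)_+)\precsim\psi((a-t/2)_+)$, and the same with $\phi$ and $\psi$ interchanged. By density, $\Cu(\phi)=\Cu(\psi)$. This contradicts Theorem \ref{thm:II1}.
\end{proof}

Finally, we show that the invariants on ideals are needed in the infinite case.

\begin{example}\label{ex:spin}
Let $S_1,S_2,S_3$ be the spin matrices of the $n$-dimensional irreducible representation of $SU(2)$, normalised so that $\sum_iS_i^2=1$. They commute asymptotically, and so define a unital $^*$-homomorphism $\phi_0\colon C(S^2)\to\prod_\omega M_n$. Its trace is rotation invariant, and hence is normalised area.

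Pair the $S_i$ with the Pauli matrices $\sigma_i$. The positive spectral projection of $\sum_iS_i\otimes\sigma_i$ has rank $n+1$. So, for $x_0\in S^2$, the map $\phi_0$ sends the Bott generator of $K_0(C_0(S^2\setminus\{x_0\}))$ to $1$. Let $\psi_0$ be the composition of $\phi_0$ with a reflection fixing $x_0$. It has the same trace, and it sends the Bott generator to $-1$.

Add infinitely many copies of evaluation at $x_0$ to both maps. This gives $\phi,\psi\colon C(S^2)\to\prod_\omega B(\ell^2)$. They agree on total $K$-theory, since that of the codomain vanishes.

They also satisfy $\Cu(\phi)=\Cu(\psi)$. If $a(x_0)\neq0$, both images of a positive matrix $a$ are Cuntz equivalent to $1$. If $a(x_0)=0$, the spectrum of $a$ is $[0,\|a\|]$, and the trace argument of Remark \ref{rem:HW} applies.

However, the restrictions to $C_0(S^2\setminus\{x_0\})$ induce different maps into $K_0(\F)$. So $\phi$ and $\psi$ are not unitarily equivalent.
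\end{example}

\end{document}
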